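\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,stmaryrd,cite}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\Cdim}{\operatorname{Cdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\title{The Conformal Dimension of Fragmentation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conformal dimension of the genealogy tree of every self-similar fragmentation with negative index: it is one plus the exponent of the typical number of small fragments at small times. For self-similar Markov trees with bounded branching, an integral test gives its value and, when this value exceeds one, decides whether it is attained. As an application, the Brownian cactus has conformal dimension $3$, strictly between its topological dimension $1$ and its Hausdorff dimension $4$.
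\end{abstract}

\section{Introduction}

In a self-similar fragmentation, a unit mass falls apart into pieces which go on breaking independently. A piece of mass $m$ splits into pieces of masses $ms_1,ms_2,\ldots$ at rate $m^\alpha\nu(d\mathbf s)$, and is eroded at relative rate $cm^\alpha$. When $\alpha<0$, the genealogy of the pieces is a compact $\R$-tree $\T$. Haas and Miermont \cite{HM} built this tree in the conservative case and Stephenson \cite{Ste} built it in general. Set
\[\psi(p)=cp+\int\Big(1-\sum_is_i^p\Big)\nu(d\mathbf s),\qquad p_0=\inf\{p\geq0:\psi(p)>-\infty\}.\]
Assumption $\mathbf{(H)}$ of \cite{Ste} is that $\psi$ takes a finite negative value on $[0,1]$. Under it, $\psi$ has a zero $p^*$, and the set of leaves, when uncountable, has Hausdorff dimension $p^*/|\alpha|$. This formula was extended to growth-fragmentations by Rembart and Winkel \cite{RW}, and to self-similar Markov trees by Bertoin, Curien and Riera \cite{BCR}.

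We ask how much of this dimension survives when the metric is deformed. A homeomorphism $f:(X,d)\to(Y,d')$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\leq t\,d(x,z)$ implies $d'(f(x),f(y))\leq\eta(t)\,d'(f(x),f(z))$. Pansu's \emph{conformal dimension} $\Cdim X$ \cite{Pan,MaT} is the infimum of $\dimH f(X)$ over all such $f$. The space is \emph{minimal} if $\Cdim X=\dimH X$.

Few conformal dimensions of random fractals are known. Binder, Hakobyan and Li \cite{BHL} proved that the Brownian graph is minimal. Miller and Tian proved that the Brownian sphere has conformal dimension $2$ \cite{MTs} and that the Brownian tree has conformal dimension $1$ \cite{MTt}; the latter is the result closest to ours. Doubling trees of bounded turning also have conformal dimension $1$ \cite{Kin,BM}. We will see that fragmentation trees can have any conformal dimension in $[1,\infty)$.

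Let $M(t,r)$ be the number of fragments at time $t$ with mass at least $r^{1/|\alpha|}$. Let $\gamma$ be the infimum of those $k>0$ for which there is $\epsilon>0$ such that
\begin{equation}\label{gamma}
P\big(M(t,r)>r^{-k}\big)\leq r^\epsilon\quad\text{for all small enough $r$ and all }t\leq r^{1-\epsilon}.
\end{equation}
Informally, a ball of radius $r$ around a typical point of the skeleton contains $r^{-\gamma}$ branches of length $r$.

\begin{theo}\label{main}
For every $\alpha<0$ and every $(c,\nu)\neq(0,0)$, almost surely,
\[\Cdim\T=1+\gamma.\]
\end{theo}

No Malthusian, moment or regularity assumption is made. When the number of pieces per dislocation is bounded we can say more, and we can let fragments grow. The next statement concerns a self-similar Markov tree, in which subtrees with relative length scales $y_1,y_2,\ldots$ are grafted at rate $\Lambda(d\mathbf y)$; see Section \ref{ssmt}.

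\begin{theo}\label{test}
Let $\T$ be a self-similar Markov tree with bounded branching, and let $Q>1$. If
\begin{equation}\label{int}
\int\sum_i(y_i\wedge1)^Q\,\Lambda(d\mathbf y)<\infty,
\end{equation}
then almost surely some quasisymmetric image of $\T$ has Hausdorff dimension at most $Q$. Otherwise, almost surely every quasisymmetric image has Hausdorff dimension strictly larger than $Q$.
\end{theo}

For fragmentations with boundedly many pieces this gives
\[\Cdim\T=\max(1,p_0/|\alpha|).\]
Thus the zero of $\psi$ governs the Hausdorff dimension, and the edge of its domain governs the conformal dimension. When $p_0>|\alpha|$, such a tree is minimal exactly when $\mathbf{(H)}$ fails (Corollary \ref{bounded}).

Our main application is to the Brownian cactus of Curien, Le Gall and Miermont \cite{CLM}, the tree which records how the complement of a growing ball disconnects in the Brownian sphere. Its Hausdorff dimension is $4$.

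\begin{theo}\label{cactus}
Almost surely, the Brownian cactus has conformal dimension $3$, and this infimum is not attained.
\end{theo}

As far as we know, this is the first naturally occurring random fractal whose conformal dimension is identified and equals neither its topological nor its Hausdorff dimension.

\medskip
\noindent\emph{Note:} $C$ denotes a positive finite constant which may change from line to line. Integrals along segments are taken with respect to length.

\section{Background and notation}

\subsection{Trees and fragments}

Our trees $(\T,d)$ are compact, with root $\rho$. We write $ht(x)=d(\rho,x)$, $\T_{>t}=\{ht>t\}$, and $x\leq y$ if $x$ lies on the segment $\seg\rho y$. We let $H(x)=\sup_{y\geq x}d(x,y)$ and $H=H(\rho)$. A \emph{rod} is a segment $S=\seg xy$ with $x<y$. Its \emph{foot} is $x$, its length is written $|S|$, and its \emph{shadow} is the component of $\T_{>ht(x)}$ containing $y$.

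A dislocation measure $\nu$ is a measure on nonincreasing sequences $\mathbf s\neq(1,0,\ldots)$ of nonnegative numbers with sum at most $1$, such that $\int(1-s_1)\nu(d\mathbf s)<\infty$. In the fragmentation tree, the fragments alive at time $t$ are the components of $\T_{>t}$ \cite[Section 3]{Ste}. We put
\[D=1/|\alpha|\]
and say that a fragment of mass $\sigma^D$ has \emph{scale} $\sigma$. Let $(\G_t)$ be the filtration of the fragmentation. Two facts will be used constantly.
\begin{itemize}
\item Mass is never created. Hence a fragment of scale $\sigma$ contains at most $(\sigma/\sigma')^D$ pairwise disjoint fragments of scale at least $\sigma'$, even if they are taken at different times.
\item Given $\G_t$, the fragments alive at time $t$ span independent copies of $\T$, multiplied by their scales. This remains true at stopping times and stopping lines \cite[Chapter 3]{Ber}.
\end{itemize}

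\subsection{Self-similar Markov trees}\label{ssmt}

We recall the construction of \cite{BCR}, with decorations measured in units of length. Let $(\mathbf y(t))_{t>0}$ be a Poisson point process of nonincreasing nonnegative sequences, with intensity $\Lambda$. Let $\xi$ be a L\'evy process started from $0$, possibly killed and sent to $-\infty$, such that the pair has stationary independent increments. As in \cite{BCR}, we assume that for some $q>0$,
\begin{equation}\label{sub}
\kappa:=\log E[\e^{q\xi_1}]+\int\sum_iy_i^q\,\Lambda(d\mathbf y)<0.
\end{equation}
Put $\zeta(t)=\int_0^t\e^{\xi_u}du$. The \emph{main line} is a segment of length $\zeta(\infty)$, which has scale $\e^{\xi_t}$ at height $\zeta(t)$. For each atom $\mathbf y(t)$ and each $i$, we graft at height $\zeta(t)$ an independent copy of this structure, multiplied by $\e^{\xi_{t-}}y_i(t)$. Iterating and taking the completion gives $\T$. It has \emph{bounded branching} if $y_{b+1}=0$ $\Lambda$-almost everywhere, for some integer $b$.

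Fragmentation trees belong to this class \cite{BCR}. The main line follows the largest piece of each dislocation, so that $y_i=s_{i+1}^{|\alpha|}$ and $D\xi_t=-ct+\sum_{u\leq t}\log s_1(u)$. Here $\kappa=-\psi(q/D)$, and \eqref{sub} holds for every $q>D$. The mass $X(t)$ carried by the main line at height $t$ satisfies
\begin{equation}\label{loss}
E[1-X(t)]\leq Ct.
\end{equation}
Indeed, if $\e^{\xi_{2t}}\geq1/2$ then $\zeta(2t)\geq t$ and $X(t)\geq\e^{D\xi_{2t}}$. So in all cases $1-X(t)\leq C(1-\e^{D\xi_{2t}})$, and the right side has mean $O(t)$.

Returning to the general case, let $\tau=1\wedge\inf\{t:|\xi_t|>\log2\}$, and call \emph{stem} the part of the main line below height $\zeta(\tau)\leq2$. By the strong Markov property, $\T$ is made of its stem and of subtrees $x_i\T_i$ attached at heights $t_i>0$, where the $\T_i$ are copies of $\T$, independent of each other and of $(t_i,x_i)_i$. One of these subtrees continues the main line and has $x_i=\e^{\xi_\tau}$. Iterating $n$ times gives the subtrees $\T_u$ of generation $|u|=n$, with roots $\rho_u$, scales $x_u$ and heights $h_u$.

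\begin{lemma}\label{stem}
We have $\vartheta:=E[\sum_ix_i^q]<1$ and $E[H^q]<\infty$. For each $n$, the subtrees of generation $n$ cover all points which are on no stem. In particular $\dimH\T\leq\max(1,q)$.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite{RW,BCR}. The process
\[\e^{q\xi_t}+\sum_{u\leq t}\e^{q\xi_{u-}}\sum_iy_i(u)^q-\kappa\int_0^t\e^{q\xi_u}du\]
is a martingale, so $\vartheta=1+\kappa E\int_0^\tau\e^{q\xi_u}du<1$. Next, $H\leq2\sum_n\sup_{|u|=n}x_u$ and the $n$-th supremum has $q$-th moment at most $\vartheta^n$. Thus $H\in L^q$, and $E\sum_{|u|=n}h_u^q=\vartheta^nE[H^q]$. The heights within a generation therefore tend to $0$. So the union of the subtrees of generation $n$ and of all earlier stems is closed, and equals $\T$. The dimension bound follows from these coverings.
\end{proof}

\subsection{Quasisymmetries and weights}

For an integer $a\geq1$, call a homeomorphism $f$ defined on $\T$ \emph{$a$-regular} if
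\begin{equation}\label{reg}
\diam f(A)\geq\frac1a\Big(\frac{\diam A}{\diam B}\Big)^a\diam f(B)\quad\text{whenever }A\subset B,\ \diam B>0.
\end{equation}
Since $\T$ is connected, every quasisymmetry is $a$-regular for some $a$ \cite[Proposition 10.8 and Theorem 11.3]{Hei}. Our lower bounds will use nothing else.

For the upper bounds, we reweight length. Given a measurable $w:\T\to[0,1]$, let $d_w(x,y)=\int_{\seg xy}w$, and let $V(x,r)$ be the supremum of $w$ on the closed ball $B(x,r)$.

\begin{lemma}\label{weight}
Suppose that $0<rV(x,2r)\leq C\,d_w(x,y)$ whenever $d(x,y)=r>0$. Then $d_w$ is a metric and the identity $(\T,d)\to(\T,d_w)$ is quasisymmetric.
\end{lemma}

\begin{proof}
We may take $C\geq1$. Since $d_w(x,y)\leq rV(x,r)$, we get $V(x,2r)\leq CV(x,r)$ if some point lies at distance $r$ from $x$. If none does, $B(x,r)=\T$ and the same holds. Therefore $d(x,y)\leq t\,d(x,z)=tr$ implies
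\[\frac{d_w(x,y)}{d_w(x,z)}\leq Ct\,\frac{V(x,tr)}{V(x,2r)}\leq Ct\max(1,t)^{\log_2C}.\qedhere\]
\end{proof}

\section{The lower bounds}

A quasisymmetry cannot shrink all parts of a segment at once, nor therefore the short branches spread along it. This is the idea behind the classical bounds for products with an interval \cite{Pan,BT}. We apply it in every generation, and obtain a large Cantor set. In this section, $Q>1$ and $a$ are fixed.

\subsection{Combs}

\begin{defi}
Let $n,m\geq1$ be integers and $0<\lambda\leq1/n$. A \emph{comb of type $(n,m,\lambda)$} on a rod $S$ of length $\ell$ consists of:
\begin{itemize}
\item consecutive segments $J_1,\ldots,J_n\subset S$ of length at most $2\ell/n$, whose union has length at least $\ell/8$ and lies at distance at least $\ell/8$ from the foot of $S$;
\item for each $i$, $m$ rods called \emph{teeth}, with lengths in $[\lambda\ell,\ell/2]$, each having its foot above a point of $J_i$ and within distance $\ell/n$ of that point.
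\end{itemize}
The \emph{value} of the type is $m\,n^{1-Q}(n\lambda)^{aQ}$. A finite list of types is \emph{rich} if its total value is at least $2(a^232^a)^Q$.
\end{defi}

\begin{lemma}\label{comb}
Fix a rich list. Let $\mathcal R$ be a nonempty family of rods, each of which carries a comb of every type in the list, with all the teeth belonging to $\mathcal R$ and having pairwise disjoint shadows. Then $\dimH f(\T)>Q$ for every $a$-regular $f$.
\end{lemma}

\begin{proof}
Write $\|A\|=\diam f(A)$. Let $S'$ be a tooth at $J_i$, and $A$ its initial part of length $\lambda\ell$. Since $\diam(A\cup J_i)\leq4\ell/n$, \eqref{reg} gives $\|S'\|\geq a^{-1}(n\lambda/4)^a\|J_i\|$. It also gives $\sum_i\|J_i\|\geq\|\cup_iJ_i\|\geq a^{-1}8^{-a}\|S\|$. By convexity, $\sum_i\|J_i\|^Q\geq n^{1-Q}(\sum_i\|J_i\|)^Q$. Summing over the list, we obtain
\begin{equation}\label{double}
\sum_{S'\text{ tooth of }S}\|S'\|^Q\geq2\|S\|^Q.
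\end{equation}

Start from $S_0\in\mathcal R$, take its teeth, then their teeth, and so on. Along each infinite line of descent the feet converge. Let $E(S)$ be the set of limits of lines through $S$. It lies within distance $4|S|$ of the foot of $S$, inside the shadow of $S$, and at distance at least $|S|/8$ from the complement of this shadow. Define a probability measure $\mu$ on $E(S_0)$ by sharing the mass of each $E(S)$ among the teeth $S'$ in proportion to $\|S'\|^Q$. By \eqref{double}, $\mu(E(S))\leq C2^{-g}\|S\|^Q$ if $S$ has generation $g$.

Let $\lambda_*$ be the smallest $\lambda$ in the list. As $|S|\geq\lambda_*^g|S_0|$, \eqref{reg} gives $\|S\|\geq C^{-1}\lambda_*^{ag}$. Hence $\mu(E(S))\leq C\|S\|^{Q+\delta}$ for some $\delta>0$, and $\mu$ has no atoms. Now let $A\subset E(S_0)$ have at least two points, and let $S$ be the last rod such that $A\subset E(S)$. Then $\diam A\geq\lambda_*|S|/8$ and $\diam(A\cup S)\leq8|S|$, so $\|S\|\leq C\|A\|$. Thus $\mu(A)\leq C\|A\|^{Q+\delta}$, and the mass distribution principle concludes.
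\end{proof}

\subsection{Finding combs in the random tree}

The next step follows the usual way of finding regular subtrees in a Galton--Watson tree \cite{PD}. Let $\eta\in(0,1/2)$. Suppose we have a rich list and an event $G_0$ on which $\T$ has a distinguished rod with foot $\rho$, equipped with segments $J_i$ for each type in the list. Suppose we also have finitely many subtrees, called \emph{candidates}, each assigned to one of these segments, with the following properties.
\begin{enumerate}
\item[(a)] The candidates are disjoint except for their roots. Given $G_0$, the segments, and the positions and scales of the candidates, they are independent rescaled copies of $\T$.
\item[(b)] If a candidate itself satisfies $G_0$, its distinguished rod qualifies as a tooth for its segment.
\item[(c)] Keep each candidate independently with probability $1/2$. Then, with probability at least $1-\eta$, $G_0$ holds and every segment of type $(n,m,\lambda)$ keeps at least $m$ candidates.
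\end{enumerate}

\begin{lemma}\label{cand}
In this situation, with probability at least $1-\eta$, we have $\dimH f(\T)>Q$ for every $a$-regular $f$.
\end{lemma}

\begin{proof}
Let $G_{k+1}$ be the event that $G_0$ holds and every segment of type $(n,m,\lambda)$ has at least $m$ candidates satisfying $G_k$. These events decrease. By (a), (c) and induction, $P(G_k)\geq1-\eta\geq1/2$ for all $k$. As there are finitely many candidates, on $G_\infty=\cap_kG_k$ each segment has at least $m$ candidates satisfying $G_\infty$. Lemma \ref{comb} applies to the rods obtained by iterating this.
\end{proof}

Since $\eta$ and $a$ are arbitrary, it is enough to check (a)--(c) in the next two proofs.

\begin{prop}\label{low1}
If $\T$ has bounded branching and \eqref{int} fails, then almost surely $\dimH f(\T)>Q$ for every quasisymmetry $f$.
\end{prop}

\begin{proof}
Choose $t_0$ such that $G_0=\{\sup_{t\leq t_0}|\xi_t|\leq\log2\}$ has probability at least $1-\eta/2$. The distinguished rod is the main line up to height $\ell=\zeta(t_0)\in[t_0/2,2t_0]$. Let
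\[\mu_j=\int\#\{i:2^{-j-1}<y_i\leq2^{-j}\}\,\Lambda(d\mathbf y),\]
which is finite by \eqref{sub}. We have $\sum_j\mu_j2^{-jQ}=\infty$. Since $Q>1$, the series still diverges when restricted to those $j\geq j_0$ with $\mu_j\geq j^22^j$, whatever $j_0\geq4$.

For such a $j$, cut $[t_0/2,t_0]$ into $n=2^j$ equal intervals, and take their images under $\zeta$ as segments. The candidates of a segment are the subtrees grafted on it with $y_i(t)\in(2^{-j-1},2^{-j}]$. Their distinguished rods have lengths in $[2^{-j-4}\ell,2^{-j+3}\ell]$, so (a) and (b) hold with $\lambda=2^{-j-4}$.

In each interval, the number of atoms giving a kept candidate is Poisson, with mean at least $\theta_j=t_0\mu_j2^{-j}/(4b)\geq t_0j^2/(4b)$. Take $m=\lfloor\theta_j/2\rfloor$. The probability that some interval falls short is at most $\sum_j2^j\e^{-\theta_j/8}$, which is below $\eta/2$ for large $j_0$. This is (c). The type associated with $j$ has value at least $C^{-1}\mu_j2^{-jQ}$, so finitely many $j$ make a rich list.
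\end{proof}

\begin{prop}\label{low2}
For every fragmentation tree, $\Cdim\T\geq1+\gamma$ almost surely.
\end{prop}

\begin{proof}
A connected space with two points has dimension at least $1$, so we may assume $\gamma>0$. Let $0<Q-1<k<\gamma$, and choose $\epsilon\in(0,1/3)$ with $k>Q-1+3\epsilon aQ$. Since \eqref{gamma} fails, there are arbitrarily small $r$, and $t\leq r^{1-\epsilon}$, such that $P(M(t,r)>r^{-k})>r^\epsilon$. We use the single type
\[n=\lfloor r^{3\epsilon-1}\rfloor,\qquad m=\lfloor r^{-k}/4\rfloor,\qquad\lambda=r/2.\]
Its value is at least $C^{-1}r^{-k+Q-1+3\epsilon aQ}$, so it forms a rich list when $r$ is small.

Let $G_0$ be the event that the main line has scale at least $1/2$ at height $t_0$, with $t_0$ chosen so that $P(G_0)\geq1-\eta/2$. The distinguished rod is the main line up to that height. Cut its upper half into $n$ equal segments. Each contains at least $C^{-1}r^{-2\epsilon}$ disjoint time slots of length $r^{1-\epsilon}$.

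Consider a slot starting at a time $u$ when the main line has scale $\sigma\geq1/2$. Its candidates are spanned by the fragments at time $u+\sigma t$ which descend from the main fragment at time $u$, are off the main line, and have scale in $[r/2,1/2]$. Property (b) holds for small $r$, and (a) follows from the branching property at the successive stopping times $u+\sigma t$.

Given $\G_u$, the slot has at least $r^{-k}-2^D-1$ candidates with probability at least $r^\epsilon$. This event is decided by the end of the slot. So the probability that $G_0$ holds and some segment keeps fewer than $m$ candidates is at most $n(\e^{-r^{-\epsilon}/C}+\e^{-r^{-k}/C})$. This tends to $0$ with $r$, which gives (c).
\end{proof}

\section{An intrinsic deformation}

For any compact rooted tree and any $K>0$, let
\[w_K(x)=\exp\Big(-K\int_{\seg\rho x}\frac{dy}{H(y)}\Big),\qquad d_K=d_{w_K}.\]

\begin{lemma}\label{dK}
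The identity $(\T,d)\to(\T,d_K)$ is quasisymmetric.
\end{lemma}

\begin{proof}
Let $d(x,y)=r>0$. The segment $\seg xy$ contains a rod of length $r/2$; let $J$ be its lower half. Let $x_0$ be the lowest point of $B(x,2r)$, so that $V(x,2r)=w_K(x_0)>0$. For $z\in J$, the segment $\seg{x_0}z$ has length at most $3r$, and $H(\cdot)\geq r/4$ on it. Hence $w_K\geq\e^{-12K}V(x,2r)$ on $J$, and Lemma \ref{weight} applies.
\end{proof}

Together with Proposition \ref{low1}, the following completes the proof of Theorem \ref{test}.

\begin{prop}\label{up1}
Let $\T$ be a fragmentation tree, or a self-similar Markov tree with bounded branching. If \eqref{int} holds for some $Q\geq1$, there is a deterministic $K$ such that $\dimH(\T,d_K)\leq Q$ almost surely.
\end{prop}

\begin{proof}
For a fragmentation, take $q>\max(Q,D)$. In the other case we may assume $q>Q$, by Lemma \ref{stem} and since $d_K\leq d$. Let $\beta=q-Q$, let $H_i$ be the height of $\T_i$, and set
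\[Y=\sum_ix_i^Q,\qquad\bar H=2+\sup_ix_iH_i.\]
We first check that $E[Y\bar H^\beta]<\infty$. We have $Y\leq\e^{Q\xi_\tau}+2^Q\sum_{t\leq1}\sum_iy_i(t)^Q$, which is integrable. For a fragmentation, $\sum_ix_i^q\leq1$, so the conditional $q$-th moment of $\bar H$ given $(x_i)$ is bounded, and the claim follows. With bounded branching, $(\sum_iy_i^Q)^{q/Q}\leq C\sum_iy_i^q$ is $\Lambda$-integrable, so $Y\in L^{q/Q}$. As $\bar H\in L^q$, H\"older's inequality gives the claim.

Let $Z_n=\sum_{|u|=n}(w_K(\rho_u)h_u)^Q$. The $d_K$-diameter of $\T_u$ is at most $2w_K(\rho_u)h_u$, so by Lemma \ref{stem} it suffices to prove that $E[Z_n]\to0$. The integral defining $w_K$ is scale invariant, and $w_K(\rho_i)\leq\e^{-Kt_i/H}$. Writing $Z_n^i$ for the same sum computed in $\T_i$, we get
\[Z_{n+1}\leq\sum_ix_i^Q\,\e^{-Kt_i/H}Z_n^i.\]
Because $H$ depends on $Z_n^i$, we follow two quantities, $A_n=E[Z_n]$ and $B_n=E[Z_nH^\beta]$. Both are finite for $n=0$.

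Let $\bar H_i=2+\sup_{j\neq i}x_jH_j\leq\bar H$, and note that $\T_i$ is independent of $(t_i,x_i,\bar H_i)$. Choose $\delta>0$ with $\vartheta'=(1+\delta)\vartheta<1$. From $H\leq x_iH_i+\bar H_i$ we get $H^\beta\leq(1+\delta)(x_iH_i)^\beta+C\bar H_i^\beta$, and hence
\[B_{n+1}\leq E\Big[H^\beta\sum_ix_i^QZ_n^i\Big]\leq\vartheta'B_n+C_1A_n,\]
where $C_1$ does not depend on $K$. For any $R>0$ we have $\e^{-Kt_i/H}\leq\e^{-Kt_i/R}+(H/R)^\beta$, so
\[A_{n+1}\leq E\Big[\sum_ix_i^Q\e^{-Kt_i/R}\Big]A_n+R^{-\beta}(\vartheta'B_n+C_1A_n).\]
Given $\epsilon>0$, take $R$ large and then $K$ large. Dominated convergence yields $A_{n+1}\leq\epsilon(A_n+B_n)$ for all $n$. For small $\epsilon$, the matrix $\left(\begin{smallmatrix}\epsilon&\epsilon\\C_1&\vartheta'\end{smallmatrix}\right)$ has spectral radius less than $1$, and so $A_n\to0$.
\end{proof}

\section{The upper bound for a general fragmentation tree}

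We now prove that $\Cdim\T\leq1+\gamma$. Rare dislocations into very many pieces may dominate the integral \eqref{int} while having no effect on $\gamma$. We will shrink the metric strongly near the places where such events occur. This is possible if these places are sparse along every branch, uniformly in position and scale. Building a metric from weights chosen scale by scale is a familiar method \cite{CP,BM,MTt}; the work here lies in the choice of the weights.

\subsection{Nodes and a Carleson condition}

An \emph{interval of level} $j\geq0$ is a set $I=[i2^{-j},(i+1)2^{-j})$ with $i\geq1$. We attach to it the earlier time $t_I=(i-1)2^{-j}$. Note that
\[t_I+|I|/2\leq t_{I'}<t_I+2|I|\qquad\text{if }I'\subsetneq I.\]
A \emph{node} of level $j$ is a pair $v=(I,F)$, where $F$ is a fragment alive at time $t_I$. We write $\sigma(v)$ for the scale of $F$, and
\[z(v)=2^j\sigma(v),\qquad\mathcal C(v)=\{x\in F:ht(x)\in I\}.\]
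We call $\mathcal C(v)$ the \emph{cell} of $v$. A node $v'=(I',F')$ is a \emph{descendant} of $v$, written $v\preceq v'$, if $I'\subset I$ and $F'\subset F$. Its \emph{depth} under $v$ is the difference of their levels. For $y\in\T$ and $t_I<ht(y)$, let $v_I(y)$ be the node with interval $I$ whose fragment contains $y$.

\begin{lemma}\label{carl}
Let $g$ be a function from the nodes to $[0,2]$ such that, for all $y\in\T$ and all $I_0$ with $t_{I_0}<ht(y)$,
\begin{equation}\label{Car}
\sum_{I\subset I_0,\ t_I<ht(y)}|I|\,g(v_I(y))\leq C|I_0|.
\end{equation}
Then for each $K>0$ there is a metric $d'$, quasisymmetrically equivalent to $d$, such that for every node $v$ of level $n$,
\[\diam_{d'}\mathcal C(v)\leq4\e^{4K}\,2^{-n}\exp\Big(-K\sum_{u\preceq v}g(u)\Big).\]
\end{lemma}

\begin{proof}
For $v=(I,F)$ of level $j$, the function
\[\chi_v(x)=\mathbf 1_F(x)\big(1-2^j\operatorname{dist}(ht(x),I)\big)_+\]
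vanishes at the root of $F$ and is $2^j$-Lipschitz. At each point, at most three such functions of level $j$ are nonzero. So $\varphi_j=\sum_{v\text{ of level }j}g(v)\chi_v$ is $12\cdot2^j$-Lipschitz. Let $w=\exp(-K\sum_j\varphi_j)$ and $d'=d_w$.

Let $d(x,x')=r$, and let $J\subset\seg x{x'}$ be a rod of length $r/2$, with top $y$. The sum of the $\varphi_j$ with $2^{-j}>r$ has bounded oscillation on $B(x,2r)$. The integral over $J$ of the other $\varphi_j$ is at most $\sum2|I|g(v_I(y))$, where the sum runs over intervals $I$ contained in a fixed range of length $5r$. Group these intervals under the maximal ones, which are disjoint. By \eqref{Car}, the integral is at most $Cr$. Jensen's inequality on $J$ now gives the hypothesis of Lemma \ref{weight}.

Finally, a segment between two points of $\mathcal C(v)$ stays in $F$ and has length at most $4\cdot2^{-n}$. On it, $\chi_u\geq1-2^{j-n}$ for the ancestor $u$ of level $j$. This gives the bound on the diameter.
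\end{proof}

\subsection{The choice of $g$}

Fix $\gamma<k<\beta$ and $\epsilon$ as in \eqref{gamma}. Fix an integer $N\geq\max(4,4/\epsilon)$, and let $A=ND+1$. Then, for some $C_0$,
\begin{equation}\label{tail}
P\big(M(t,2^{-Nl})>2^{kNl}\big)\leq C_02^{-4l}\qquad\text{for all }l\geq1,\ t\leq2^{-(N-3)l}.
\end{equation}
A descendant $v'$ of $v$ at depth $l$ is \emph{close} to $v$ if $\sigma(v')\geq2^{-Nl}\sigma(v)$. There are at most $2^{NDl}$ of these with a given interval, hence at most $2^{Al}$ in all.

We say that $v=(I,F)$ is \emph{$l$-crowded} if
\begin{equation}\label{mid}
2^{(N-2)l}<z(v)<2^{3NDl}
\end{equation}
and more than $2^{kNl}$ of its close descendants at depth $l$ share the same interval. This event is decided at the right end of $I$. Its conditional probability given $\G_{t_I}$ is at most $C_02^{-3l}$. Indeed, there are $2^l$ intervals $I'$ to consider, and \eqref{tail} applies to each since $(t_{I'}-t_I)/\sigma(v)\leq2/z(v)$.

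Fix an integer $\Gamma\geq6$ such that $2C_02^{3(A-\Gamma)m}\leq2^{-3m}$ for all $m\geq1$. Let $L$ be a large integer, to be chosen last. Let $m\in\{1,2,4,\ldots\}$, and let $u$ be a node whose level is a multiple of $m$.
\begin{itemize}
\item A \emph{target} of $(u,m)$ is a close descendant of $u$, at a depth in $[2m,3m)$, which is $l$-crowded for some $l\in[\Gamma m,2\Gamma m)$.
\item An interval at depth $2m$ under $u$ is \emph{marked} if it contains the interval of a target.
\item A target is \emph{served} if its interval lies in one of the $2L+1$ leftmost marked intervals.
\item For $I$ at depth $2m$ under $u$, the triple $(u,m,I)$ is \emph{jammed} if at least $2L$ marked intervals are contained in $[0,t_I)$.
\end{itemize}
If a target lying in $I$ is not served, then $(u,m,I)$ is jammed.

\begin{lemma}\label{jam}
Let $u=(I_u,F_u)$. The event that $(u,m,I)$ is jammed belongs to $\G_{t_I}$, and its conditional probability given $\G_{t_{I_u}}$ is at most $2^{-Lm}$.
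\end{lemma}

\begin{proof}
Whether an interval $I'$ is marked is decided at its right end, which gives the first claim. The node $u$ has at most $2^{3Am}$ close descendants at depths less than $3m$. So, given $\G_{t_{I'}}$, the interval $I'$ is marked with probability at most $2^{3Am}\sum_{l\geq\Gamma m}C_02^{-3l}\leq2^{-3m}$. Among $2L$ marked intervals, some $L$ are pairwise non-adjacent. By successive conditioning, a given family of this kind is entirely marked with probability at most $2^{-3mL}$. There are at most $2^{2mL}$ such families.
\end{proof}

Let $B=3N+6ND\Gamma$. If $v$ is a target of $(u,m)$ and $u\preceq v'\preceq v$, then $2^{-3m}z(v)\leq z(v')\leq2^{3Nm}z(v)$. With \eqref{mid}, this gives
\begin{equation}\label{size}
2^m\leq z(v')\leq2^{Bm}.
\end{equation}
In particular, a given $v'$ is compatible with at most $1+\log_2B$ values of $m$.

Let $\delta=\min(1/B,(\beta-k)/(3D))$, and choose $z_0\in(0,1]$ such that
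\[2^{AN}P\big(H\geq1/(2z_0)\big)\leq1.\]
We take $g=g_1+g_2$, where
\[g_1(v)=\phi(z(v)),\qquad\phi(z)=\min(1,z^{-\delta})\mathbf 1_{\{z\geq z_0\}}.\]
We let $g_2(v)=1$ if, for some $(u,m)$, the node $v$ lies at a depth in $(m,2m]$ under $u$ and is an ancestor of a served target of $(u,m)$. Otherwise $g_2(v)=0$.

\begin{lemma}
The function $g$ satisfies \eqref{Car}.
\end{lemma}

\begin{proof}
Fix $y$ and $I_0$, and let $\sigma(t)$ be the scale of the fragment containing $y$ at time $t$. It is nonincreasing. At each level $j$, consider the intervals $I\subset I_0$ with $g_1(v_I(y))>0$. For all of them except the last, $g_1(v_I(y))\leq\phi(2^j\sigma(t))$ for $t\in[t_I,t_I+|I|]$. Since $\sum_j\phi(2^j\sigma)$ is bounded uniformly in $\sigma$,
\[\sum_{I\subset I_0}|I|\,g_1(v_I(y))\leq2|I_0|+\int_{t_{I_0}}^{t_{I_0}+2|I_0|}\sum_j\phi(2^j\sigma(t))\,dt\leq C|I_0|,\]
where we set $\sigma(t)=0$ for $t\geq ht(y)$.

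If a pair $(u,m)$ contributes to the sum for $g_2$, then $u=v_{I'}(y)$ with $I'\subset I_0$ or $I'\supsetneq I_0$. Such a pair affects at most $2L+1$ intervals of each level.

In the first case, it contributes at most $(2L+1)2^{-m}|I'|\leq(2L+1)g_1(u)|I'|$, by \eqref{size}. As each $u$ allows boundedly many $m$, the bound for $g_1$ covers all these terms. In the second case, $v_{I_0}(y)$ lies between $u$ and a target. By \eqref{size} there are boundedly many choices for $m$, and then at most two for $u$. Each choice contributes at most $2(2L+1)|I_0|$.
\end{proof}

\subsection{A supermartingale}

Fix $j_0\geq1$. From now on we only consider nodes of level at least $j_0$ whose interval lies in $[2^{-j_0},2^{j_0})$. Constants $C$ may depend on $j_0$, but $g$ does not.

A \emph{record} is a node which is close to all its ancestors of level at least $j_0$. In other words, $2^{Nj}\sigma$ reaches its running maximum there. A \emph{successor} of a record $v$ is a record $v'\succ v$ with no other record in between. If $v'$ has depth $l$ under $v$, we speak of a \emph{step} of length $l$, and we have
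\begin{equation}\label{step}
2^{-Nl}\leq\sigma(v')/\sigma(v)\leq2^{-N(l-1)}.
\end{equation}
The step is \emph{heavy} if $l\geq\Gamma$, \eqref{mid} holds, and $v$ has more than $2^{kNl}$ close descendants with the same interval as $v'$. In that case $v$ is $l$-crowded. We let $\omega(v')=2^{-NDl}$ for a heavy step and $\omega(v')=1$ otherwise. Finally, set
\[U(v)=\sigma(v)^\beta\min(1,z(v))^A.\]

\begin{lemma}\label{one}
There is a constant $K_1$, independent of $j_0$ and $L$, with the following property. For every record $v=(I,F)$ and every $h\in I$, summing over the successors whose interval contains $h$,
\[E\Big[\sum_{v'}\omega(v')U(v')\,\Big|\,\G_{t_I}\Big]\leq\e^{K_1g_1(v)}U(v).\]
\end{lemma}

\begin{proof}
Write $z=z(v)$. The successors in the sum have pairwise disjoint fragments. We split $\sum\omega(v')U(v')/U(v)$ according to the length $l$ of the step.

\emph{Steps with $z\geq2^{3NDl}$.} Each term is at most $1$. Each successor carries a fraction at least $z^{-1/3}$ of the mass of $F$, so there are at most $z^{1/3}$ of them in all. There is at most one if the main line of $F$ still carries a fraction larger than $1-z^{-1/3}$ at time $t_I+2|I|$. By \eqref{loss} and Markov's inequality, this fails with probability at most $Cz^{-2/3}$. The expected contribution is at most $1+Cz^{-1/3}$.

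\emph{Steps satisfying \eqref{mid}.} For each $l$, the sum of the $\omega(v')$ is at most $C2^{kNl}$, whether the steps are heavy or not. By \eqref{step}, $U(v')/U(v)\leq2^{-\beta N(l-1)}$. Summing over $l>\log_2z/(3ND)$ gives at most $Cz^{-(\beta-k)/(3D)}$.

\emph{Steps with $z\leq2^{(N-2)l}$.} By \eqref{step}, $z(v')\leq z2^{l-N(l-1)}\leq2^{N-l}\min(1,z)$. The steps of length $l$ thus contribute at most $2^{NDl}2^{A(N-l)}=2^{AN-l}$. Their total is at most $C\min(1,z^{-1/N})$.

The first two cases only occur when $z\geq1$. So for $z\geq z_0$, the expected sum is at most $1+K_1g_1(v)$. For $z<z_0$, the sum is at most $2^{AN}$, and it vanishes unless $F$ survives for a time $|I|/2$. Its expectation is then at most $1$, by the choice of $z_0$.
\end{proof}

Define $\pi(v)=1$ at level $j_0$, and $\pi(v')=\pi(v)\e^{-K_1g_1(v)}\omega(v')$ when $v'$ is a successor of $v$. Note that $\pi(I,F)$ is known at time $t_I$.

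Fix $h$. On each line of nodes whose intervals contain $h$, take the first record of level at least $n$, and let $S_n$ be the sum of $\pi U$ over these records. We pass from $S_n$ to $S_{n+1}$ by replacing the records of level $n$ with their successors. Lemma \ref{one} therefore gives $E[S_n]\leq E[S_{j_0}]\leq2^{Aj_0}$, the last bound holding because $A\geq D$. Integrating over $h$, we find that for every $\theta>0$,
\begin{equation}\label{sum}
\sum_{n\geq j_0}2^{-(1+\theta)n}\sum_{v\text{ record of level }n}\pi(v)U(v)<\infty\qquad\text{almost surely}.
\end{equation}

\subsection{The covering}

It remains to compare $\pi$ with the actual shrinking of the metric. Fix $\theta\in(0,1)$ and choose $L>(2D+3)/\theta$. A jammed triple $(u,m,I)$ is said to be \emph{on the line} of $v$ if $u\preceq v$ and $I$ contains the interval of $v$. Its \emph{range} is $[j,j+2m]$, where $j$ is the level of $u$.

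\begin{lemma}\label{rare}
Almost surely, for all large $n$, every node $v$ of level $n$ with a nonempty cell has the following two properties.

(i) $z(v)\geq2^{-\theta n}$.

(ii) Any family of jammed triples $(u_i,m_i,I_i)$ on the line of $v$, with disjoint ranges, satisfies $\sum_im_i\leq\theta n$.
\end{lemma}

\begin{proof}
By Lemma \ref{stem}, $H$ has moments of all orders. Given $\G_{t_I}$, the cell of $v=(I,F)$ is nonempty with probability at most $E[H^p]z(v)^p$. For a fixed $I$ we have $\sum_Fz(I,F)^D\leq2^{nD}$. So the expected number of nodes contradicting (i) is at most $C2^{n+nD-\theta n(p-D)}$, which is summable for large $p$.

For (ii), fix an interval $I$ of level $n$ and a family of disjoint ranges in $[j_0,n]$ with $\sum_im_i>\theta n$. There are at most $C4^n$ choices. Consider the total mass of the fragments $F$ such that the line of $(I,F)$ has a jammed triple on each of these ranges. Mass is never created, so Lemma \ref{jam} and successive conditioning show that its mean is at most $2^{-L\theta n}$. A node satisfying (i) has mass at least $2^{-2Dn}$. The probability that such a node contradicts (ii) is therefore at most $C2^{(2+2D-L\theta)n}$, which is summable. The Borel--Cantelli lemma concludes.
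\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Proposition \ref{low2}. For the upper bound, let $v$ be a record of large level $n$ with a nonempty cell. List the heavy steps leading to $v$: they start at records $v_i$ of levels $j_i$ and have lengths $l_i$. Let $m_i$ be the power of $2$ with $\Gamma m_i\leq l_i<2\Gamma m_i$.

Since $z(v_i)\leq2^{j_i}$, \eqref{mid} gives $l_i<j_i$, and so $3m_i\leq j_i/2$. The steps with $j_i<2j_0$ have total length at most $4j_0$, and we set them aside. For each of the others, $v_i$ has an ancestor $u_i$ whose level is a multiple of $m_i$ in $(j_i-3m_i,j_i-2m_i]$. This level is at least $j_0$. As $v_i$ is a record and is $l_i$-crowded, it is a target of $(u_i,m_i)$.

The intervals $P_i=[j_i-3m_i,j_i+l_i]$ have lengths at most $3\Gamma m_i$. Their union has length at least $\sum_il_i$, because the steps do not overlap. By Vitali's covering lemma, some disjoint subfamily has $9\Gamma\sum m_i$ at least as large as this. In that subfamily, each served $v_i$ provides $m_i$ ancestors of $v$ with $g_2=1$ and levels in $P_i$. Each unserved $v_i$ provides a jammed triple with range inside $P_i$. By Lemma \ref{rare}(ii), the total length of the heavy steps is thus at most
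\[4j_0+9\Gamma\Big(\theta n+\sum_{u\preceq v}g_2(u)\Big).\]
With $K=\max(K_1,9ND\Gamma)$, this bound and Lemma \ref{rare}(i) give
\[\pi(v)\geq C^{-1}2^{-9ND\Gamma\theta n}\exp\Big(-K\sum_{u\preceq v}g(u)\Big),\qquad U(v)\geq2^{-\beta n-(A+\beta)\theta n}.\]
Let $d'$ be the metric given by Lemma \ref{carl}, and let
\[Q=1+\beta+\theta(1+A+\beta+9ND\Gamma).\]
We obtain
\[\big(\diam_{d'}\mathcal C(v)\big)^Q\leq C2^{-(1+\theta)n}\pi(v)U(v).\]
By \eqref{sum}, these terms have a finite sum over all records.

Let $x$ be a point with height in $[2^{-j_0},2^{j_0})$. By Lemma \ref{rare}(i), $2^{Nn}\sigma$ tends to infinity along the nodes whose cells contain $x$. So $x$ lies in the cells of infinitely many records, and the set of such points has zero $Q$-dimensional Hausdorff measure for $d'$. Since $d'$ does not depend on $j_0$, we conclude that $\dimH(\T,d')\leq Q$. The constants $N$, $A$ and $\Gamma$ do not depend on $\theta$. We let $\theta$ decrease to $0$, and then $\beta$ to $\gamma$.
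\end{proof}

\section{Consequences and examples}

\subsection{Comparison with the Hausdorff dimension}

\begin{cor}\label{bounded}
Every fragmentation tree satisfies $\Cdim\T\leq\max(1,p_0/|\alpha|)$ almost surely. Equality holds if the number of pieces per dislocation is bounded. If in addition $p_0>|\alpha|$, then almost surely:

(i) the conformal dimension is attained if and only if $\psi(p_0)>-\infty$;

(ii) $\T$ is minimal if and only if $\mathbf{(H)}$ fails.
\end{cor}

\begin{proof}
Condition \eqref{int} says that $\psi(Q|\alpha|)>-\infty$. So everything except (ii) follows from Propositions \ref{low1} and \ref{up1}. If $\mathbf{(H)}$ fails, then $\psi(p)>0$ for all $p>p_0$, since $\psi$ is strictly increasing there. Lemma \ref{stem} then gives $\dimH\T\leq p_0/|\alpha|$. If $\mathbf{(H)}$ holds, then $p^*>p_0$. The leaves are uncountable because $\dimH\T>1$, so $\dimH\T=p^*/|\alpha|$ by \cite[Theorem 1.1]{Ste}.
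\end{proof}

For instance, take a binary conservative $\nu$ with $\nu(s_2>x)\asymp x^{-p}$ as $x\to0$, where $0<p<1$. For $|\alpha|\leq p$, the Hausdorff dimension is $1/|\alpha|$ and the conformal dimension is $p/|\alpha|$. The Brownian tree has $p=|\alpha|=1/2$, which recovers the theorem of \cite{MTt}. If instead $\nu(s_2\in dx)=x^{-2}(\log x)^{-2}dx$ on $(0,1/2)$, then $p_0=1$, and we obtain minimal trees of every dimension $1/|\alpha|>1$.

We do not settle attainment when the conformal dimension is $1$, or when dislocations are unbounded.

\subsection{Unbounded dislocations}

In general $\gamma$ is not determined by $p_0$. If $\nu(s_2>0)<\infty$, then $P(M(t,r)>1)=O(t)$. So $\Cdim\T=1$, however large $p_0/|\alpha|$ is. The next example shows that dislocations of finite rate can still matter, because many fragments try them at once.

Let $c=0$, $q_1>1$ and $q_1+1<q_2<D$. Let $\nu=\nu_1+\delta_{\mathbf s}$, where $\nu_1$ is binary with $\nu_1(s_2^{|\alpha|}>y)\asymp y^{-q_1}$ as $y\to0$, and the fixed sequence $\mathbf s$ satisfies $s_i^{|\alpha|}\asymp i^{-1/q_2}$. Taken separately, the two parts of $\nu$ give conformal dimensions $q_1$ and $1$. For their sum, $p_0/|\alpha|=q_2$.

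\begin{prop}
For this measure, almost surely,
\[\Cdim\T=1+q_2\,\frac{q_1-1}{q_1+1}\in(q_1,q_2).\]
\end{prop}

\begin{proof}
Let $\gamma_0=q_2(q_1-1)/(q_1+1)$. We must show that $\gamma=\gamma_0$.

Let $x=r^{2/(q_1+1)}$. With high probability, by time $r/2$ the main line emits at least $C^{-1}rx^{-q_1}=C^{-1}x/r$ fragments with scales in $[x,Cx]$. Each has probability at least $C^{-1}r/x$ of undergoing the dislocation $\mathbf s$ within a time $r/2$, while its scale exceeds $x/2$. Such a dislocation creates at least $C^{-1}(x/r)^{q_2}=C^{-1}r^{-\gamma_0}$ fragments whose scales exceed a large multiple of $r$. By \eqref{loss}, each of these keeps a scale at least $r$ until time $r$ with probability at least $1/2$. So $P(M(r,r)\geq C^{-1}r^{-\gamma_0})$ is bounded below, and $\gamma\geq\gamma_0$.

For the converse, we start with a general estimate. Suppose that \eqref{int} holds with $Q\geq1$, and let $t\leq x$. Freeze each fragment when its scale falls below $x$. Let $S(t)$ be the sum of the $Q$-th powers of the scales off the main line at time $t$, frozen fragments included. An unfrozen fragment of scale $\sigma$ increases $S$ at mean rate at most $C\sigma^{Q-1}\leq C\min(1,\sigma^Q/x)$. Gronwall's lemma gives
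\begin{equation}\label{gron}
E[S(t)]\leq Ct.
\end{equation}

Take $Q_1>q_1$ and $Q_2>\max(q_2,Q_1+1)$. Let $\epsilon$ be small, and $t\leq t'=r^{1-\epsilon}$. Apply \eqref{gron} with $Q=Q_2$ to a fragment of scale $\sigma\geq r$, freezing at scale $t'$. A frozen fragment has at most $r^{-\epsilon D}$ disjoint descendants of scale at least $r$. So, after any time up to $t'$, our fragment has on average at most
\begin{equation}\label{desc}
Cr^{-\epsilon(D+1)}(\sigma/r)^{Q_2-1}
\end{equation}
descendants of scale at least $r$.

Now freeze the whole process at scale $x=r^{(2-4\epsilon)/(Q_1+1)}\geq t'$. Until an unfrozen fragment undergoes $\mathbf s$, the dynamics is that of $\nu_1$. For that dynamics, \eqref{gron} shows that the sum of $(\sigma/x)^{Q_1}$ over all fragments has mean at most $1+Ct'x^{-Q_1}\leq Cr^{2\epsilon}x/t'$. This sum bounds the number of unfrozen fragments, each of which undergoes $\mathbf s$ at rate at most $1/x$. So one of them does so before time $t$ with probability $O(r^{2\epsilon})$.

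Outside this event, we sum \eqref{desc} over the frozen fragments, using $(\sigma/r)^{Q_2-1}\leq(x/r)^{Q_2-1}(\sigma/x)^{Q_1}$, and add the number of unfrozen ones. The contribution to $E[M(t,r)]$ is at most $Cr^{-\epsilon(D+1)}(x/r)^{Q_2}$. Markov's inequality gives $\gamma\leq\gamma_0$ on letting $\epsilon\to0$ and $Q_i\to q_i$.
\end{proof}

\subsection{An application to the Brownian cactus}

Let $Z$ be Brownian motion indexed by the tree coded by a normalized Brownian excursion. The Brownian cactus $\mathcal K$ \cite{CLM} is the quotient of this tree by the pseudo-distance $Z_x+Z_y-2\min_{\seg xy}Z$. It is rooted at the point of minimal label, and its height function is $Z-\min Z$. For $h>\min Z$, each component of $\{Z>h\}$ projects onto a component of $\mathcal K_{>h-\min Z}$. We call the closure of the latter a \emph{subcactus above $h$}.

We use two results, stated under the It\^o measure. First, the components of $\{Z>0\}$ have boundary sizes. Given these, they are independent positive snake excursions with the prescribed boundary sizes \cite[Theorem 4]{AL}.

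Second, Le Gall and Riera \cite[Theorem 2 and its proof]{LR} describe the genealogy of the components above all levels in such an excursion. The boundary size of the locally largest component is a self-similar Markov process of index $1/2$. In Lamperti time, it gives off components of relative size $x\in(0,1/2)$ at rate
\begin{equation}\label{rate}
\sqrt{3/(2\pi)}\,\big(x(1-x)\big)^{-5/2}dx.
\end{equation}
These are again conditionally independent excursions, and iterating gives all components. Hence each subcactus above $0$ is a multiple of the self-similar Markov tree with $b=1$ whose measure $\Lambda$ is the image of \eqref{rate} under $x\mapsto\sqrt x$. This is the Brownian growth-fragmentation tree of \cite{BCR}, and it satisfies \eqref{sub} for $4<q<6$.

\begin{proof}[Proof of Theorem \ref{cactus}]
For this tree, \eqref{int} reads $\int_0^{1/2}x^{Q/2-5/2}dx<\infty$, that is $Q>3$. Fix $Q>3$ and the constant $K$ of Proposition \ref{up1}. Every subcactus above $0$ then has dimension at most $Q$ for its own metric $d_K$. By Proposition \ref{low1} with exponent $3$, all its quasisymmetric images have dimension larger than $3$.

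Both properties are scale invariant, so they pass from the It\^o measure to the normalized excursion. The law of the labelled tree is unchanged when we re-root it at a fixed contour time $u$ and subtract $Z_u$ from the labels \cite{LW}. So, almost surely, both properties hold for every subcactus above $Z_u$, for every rational $u$.

Restricting a quasisymmetry $f$ of $\mathcal K$ to one subcactus gives $\dimH f(\mathcal K)>3$. In the other direction, the values $Z_u$ come arbitrarily close to $\min Z$, so our countably many subcactuses cover $\mathcal K\setminus\{\rho\}$. On each of them, the weight $w_K$ of $\mathcal K$ is a constant multiple of the weight of the subcactus. Hence $\dimH(\mathcal K,d_K)\leq Q$, and Lemma \ref{dK} gives $\Cdim\mathcal K\leq Q$. We conclude by letting $Q$ decrease to $3$.
\end{proof}

\end{document}
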